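\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\oF}{\overline{F}}
\newcommand{\ox}{\overline{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Follow-the-leader scheme with rough flux]{The follow-the-leader scheme for scalar conservation laws with rough space dependent flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

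\begin{document}

\begin{abstract}
We study the many-particle limit of the follow-the-leader scheme for $\rho_t+(\rho v(\rho)\phi(x))_x=0$ when $\phi$ is neither continuous nor of prescribed sign. For every continuous non-increasing $v\geq0$, every integrable datum and every bounded $\phi$ having one-sided limits, the scheme converges to a uniquely characterised solution, which may contain Dirac masses. For Lipschitz $\phi$ the convergence is strong and the limit is the entropy solution. For concave fluxes with a maximal density, the scheme converges for every bounded measurable $\phi$, and the limit solves an explicit relaxed conservation law. We show by examples that the relaxation does occur, and that for general $v$ convergence can fail if $\phi$ lacks a one-sided limit at a single point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Continuum and discrete models on an inhomogeneous road}

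In the traffic model of Lighthill, Whitham and Richards \cite{LW,Richards}, the speed of the vehicles is a non-increasing function $v$ of their density $\rho$. If the road conditions vary from place to place, the model becomes
\begin{equation}\label{eq:main}
\rho_t+\bigl(f(\rho)\phi(x)\bigr)_x=0,\qquad f(\rho):=\rho v(\rho),
\end{equation}
where the drift $\phi$, which we also call the \emph{potential}, is given. For $\phi\geq0$, the microscopic counterpart of \eqref{eq:main} is the \emph{follow-the-leader} system
\begin{equation}\label{eq:ftlintro}
\dot x_i=v\Bigl(\frac{\ell}{x_{i+1}-x_i}\Bigr)\phi(x_i)\quad\text{for }i=0,\dots,n-1,\qquad \dot x_n=v(0)\phi(x_n),
\end{equation}
with $\ell=1/n$. Where $\phi$ is negative, a particle looks at its left neighbour instead. The question is whether the density $\rho^n$, obtained by spreading a mass $\ell$ between consecutive particles, converges to a solution of \eqref{eq:main} as $n\to+\infty$. Neither model asks for a smooth $\phi$, and a change of speed limit already produces a jump.

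\subsection{The follow-the-leader approximation with a smooth potential}

For constant $\phi$, convergence to the entropy solution of Kru\v{z}kov \cite{Kruzkov} was proved by Di Francesco and Rosini \cite{DFR}; see also \cite{DFFR,HR}, and \cite{DF} for a recent scheme that allows a non-monotone $v$. Our starting point is the theorem of Di Francesco and Stivaletta \cite{DS}. It covers $\phi\in W^{2,\infty}$ with one of four sign patterns, Lipschitz $v$, and compactly supported $BV$ data. In the attractive case it also requires $v$ to vanish at a maximal density, and the treatment of concentration is left open there.

The sign patterns were removed by Fagioli and Tse \cite{FT} and by Radici and Stra \cite{RS}, who also treat nonlocal fields. For \eqref{eq:main}, the result of \cite{RS} needs $\phi\in W^{2,1}_{loc}$ and $BV$ data, but no maximal density. Marconi, Radici and Stra \cite{MRS} obtained the sharp rate $n^{-1/2}$ for smooth fields and $BV$ data. These results rest on a $BV$ estimate for $\rho^n$, which involves $\phi''$.

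\subsection{A literature review on rough coefficients}

Travelling waves of \eqref{eq:ftlintro} across one jump of $\phi$ were studied by Shen \cite{Shen}. Many-particle limits in the presence of a single interface or junction were obtained in \cite{FSZ,CF,Card,ACC}, mostly by way of Hamilton--Jacobi equations. In particular, \cite{Card} combines viscosity solutions with the concavity of the flux to get strong compactness, as we shall do in Section \ref{sec:meas}.

At the continuum level, the closest work is that of Bressan, Guerra and Shen \cite{BGS}. They prove uniqueness of the vanishing viscosity limit for smooth fluxes depending on a \emph{regulated} coefficient, that is, one having one-sided limits everywhere. Their solutions are confined to $[0,1]$, and their proof compares primitives. Viscosity solutions for discontinuous Hamiltonians go back to Ishii \cite{Ishii}, and comparison results for piecewise regular coefficients can be found in \cite{DE,CR}. Camilli and Siconolfi \cite{CS} developed a theory for quasiconvex Hamiltonians that are only measurable in $x$.

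\subsection{Our results: rough potentials of arbitrary sign}

One would like the scheme to converge for every bounded measurable $\phi$ and every non-increasing $v$. We show that this is false, and that it becomes true under either a mild assumption on $\phi$ or a standard assumption on $v$. Throughout, $v\geq0$ is continuous and non-increasing, the datum is in $L^1$, and $\phi$ is bounded and may vanish or change sign arbitrarily often. Particles stop at the points where $\phi$ has no strict sign.
\begin{itemize}
\item If $\phi$ is regulated (for instance continuous, or of bounded variation), then $\rho^n$ converges in the sense of measures to the unique viscosity solution (Theorem \ref{thm:main}). Nothing else is assumed, and concentration is allowed.
\item If $\phi$ is Lipschitz, then $\rho^n$ converges in $L^1$ to the unique entropy solution (Theorem \ref{thm:lip}). This contains the theorem of \cite{DS}, and uses neither $\phi''$ nor a $BV$ or $L^\infty$ bound on the datum.
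\item If there is a maximal density and $f$ is concave below it, then $\rho^n$ converges for \emph{every} $\phi\in L^\infty$ (Theorem \ref{thm:meas}). For $\phi$ bounded below by a positive constant, the limit solves
\[
\rho_t+\bigl(\min\{\phi(x)f(\rho),\ \phi_*(x)\max f\}\bigr)_x=0,
\]
where $\phi_*$ is the essential lower semicontinuous envelope of $\phi$. Here the convergence is strong if $f$ is strictly concave and $\phi=\phi_*$ a.e.
\item There is a measurable $\phi\geq1$ for which the limit with $v(\rho)=(1-\rho)^+$ is not a weak solution of \eqref{eq:main}. There are also a Lipschitz $v$ and a potential $\frac14\leq\phi\leq4$, regulated except at one point, for which $\rho^n$ does not converge at all (Propositions \ref{prop:ex1} and \ref{prop:ex2}).
\end{itemize}
We do not obtain rates, and for non-Lipschitz $\phi$ we prove strong convergence only for strictly concave fluxes.

In place of the $BV$ estimate, the main theorem uses the monotonicity of the scheme, following the method of Barles and Souganidis \cite{BS}. The key step is a comparison principle for a Hamiltonian that is discontinuous, non-convex and non-coercive. The device of shifting the doubled variable across a discontinuity comes from \cite{Soner,DE}. The argument at points where mass accumulates is in the spirit of \cite{LS}.

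The scheme and its maximum principles are presented in Section \ref{sec:statement}. Section \ref{sec:compact} deals with compactness and consistency, and Section \ref{sec:main} with uniqueness and the main theorem. Lipschitz and measurable potentials are treated in Sections \ref{sec:lip} and \ref{sec:meas}, and the counterexamples in Section \ref{sec:ex}.

\section{Statement of the problem and maximum principles}\label{sec:statement}

We consider \eqref{eq:main} on $\R\times(0,+\infty)$ with initial datum $\orho$. The following assumptions are always in force:
\begin{itemize}
\item[(V)] $v:[0,+\infty)\to[0,+\infty)$ is continuous and non-increasing, and $v_{\max}:=v(0)>0$;
\item[(I)] $\orho\in L^1(\R)$ is non-negative and has unit mass;
\item[(P)] $\phi\in L^\infty(\R)$ and $L:=v_{\max}\|\phi\|_{L^\infty}>0$.
\end{itemize}
We set $v(+\infty):=\inf v$ and $\oF(x):=\int_{-\infty}^x\orho$, with $\oF(-\infty)=0$ and $\oF(+\infty)=1$. The envelopes
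\[
\phi_*(x):=\lim_{r\to0}\essinf_{|y-x|<r}\phi(y),\qquad \phi^*(x):=\lim_{r\to0}\esssup_{|y-x|<r}\phi(y)
\]
are lower and upper semicontinuous respectively, and $\phi_*\leq\phi\leq\phi^*$ a.e. If $\phi$ is regulated, they are the smaller and the larger of $\phi(x-)$ and $\phi(x+)$. We split the line into two open sets and a closed one:
\[
\Omega_+:=\{\phi_*>0\},\qquad \Omega_-:=\{\phi^*<0\},\qquad Z:=\R\setminus(\Omega_+\cup\Omega_-).
\]

Let $\ell:=1/n$ and take initial positions $\ox_0<\dots<\ox_n$. We write
\[
g_i:=x_{i+1}-x_i,\qquad R_i:=\ell/g_i\quad\text{for }i=0,\dots,n-1,\qquad R_{-1}=R_n:=0,
\]
with $R_i:=+\infty$ if $g_i\leq0$. The scheme is
\begin{equation}\label{eq:ftl}
\dot x_i=\begin{cases}v(R_i)\phi(x_i)&\text{if }x_i\in\Omega_+,\\ v(R_{i-1})\phi(x_i)&\text{if }x_i\in\Omega_-,\\ 0&\text{if }x_i\in Z,\end{cases}\qquad x_i(0)=\ox_i,
\end{equation}
understood as follows. A particle starting in a connected component $(a,b)$ of $\Omega_+$ obeys
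\[
\int_{\ox_i}^{x_i(t)}\frac{dx}{\phi(x)}=\int_0^tv(R_i(s))\,ds
\]
as long as $x_i(t)<b$, and stays at $b$ if it ever gets there. The rule in $\Omega_-$ is symmetric, and particles in $Z$ do not move. For Lipschitz $\phi$ this is the classical meaning of \eqref{eq:ftl}, and it gives the four schemes of \cite{DS}. The reflection $x\mapsto-x$ turns \eqref{eq:ftl} into the scheme for the potential $-\phi(-x)$ and exchanges $\Omega_+$ with $\Omega_-$.

\begin{lem}[Existence and ordering]\label{lem:exist}
System \eqref{eq:ftl} has a global solution. Every solution satisfies $x_0\leq\dots\leq x_n$ and, for a.e.\ $t$,
\begin{equation}\label{eq:incl}
\dot x_i=\phi_i^+v(R_i)-\phi_i^-v(R_{i-1})\qquad\text{for some }\phi_i(t)\in[\phi_*(x_i(t)),\phi^*(x_i(t))].
\end{equation}
In particular $|\dot x_i|\leq L$.
\end{lem}

\begin{proof}
On a component $(a,b)$ of $\Omega_+$, let $\Psi$ be the inverse of a primitive of $1/\phi$, extended by the constant $b$ if that primitive is bounded above. It is Lipschitz and non-decreasing. For the particles of this component, \eqref{eq:ftl} reads $x_i=\Psi(y_i)$, $\dot y_i=v(R_i)$, and similarly in $\Omega_-$. The right-hand sides are bounded continuous functions of the $y_j$, so Peano's theorem applies.

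Particles never leave the closure of their component. If two consecutive particles of $(a,b)$ satisfy $y_{i+1}<y_i$, then $\dot y_i=v(+\infty)\leq\dot y_{i+1}$, so the order cannot be reversed. Finally, \eqref{eq:incl} follows by taking difference quotients of $\Psi$, with $\phi_i=0$ when $x_i\in Z$.
\end{proof}

All our results hold for any choice of solution. Let $\rho^n(t)$ be the probability measure that spreads a mass $\ell$ uniformly on each \emph{cell} $[x_i(t),x_{i+1}(t)]$. In the absence of collisions it has density $\sum_iR_i\one_{[x_i,x_{i+1})}$. We always assume that $\rho^n(0)\to\orho$ narrowly, that is, against bounded continuous functions. Some statements also require
\begin{itemize}
\item[(V$^*$)] there is $R_{\max}>0$ such that $v>0$ on $[0,R_{\max})$, $v=0$ on $[R_{\max},+\infty)$, and $\rho^n(0)\leq R_{\max}$.
\end{itemize}

\begin{rem}
One may take $\oF(\ox_i)=i\ell$ for $0<i<n$, with $\ox_0=\ox_1-1$ and $\ox_n=\ox_{n-1}+1$. For compactly supported data one may instead take for $\ox_0,\ox_n$ the ends of the support, as in \cite{DS}. In both cases $\|\rho^n(0)\|_{L^\infty}\leq\|\orho\|_{L^\infty}$ for large $n$, and $\rho^n(0)\to\orho$ in $L^1$. Indeed, on the inner cells $\rho^n(0)$ is the cell average of $\orho$, averaging is an $L^1$ contraction, and in a bounded set the cells longer than any fixed $\delta$ carry a vanishing mass.
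\end{rem}

\begin{prop}[Discrete maximum principles]\label{prop:max}\hfill
\begin{itemize}
\item[(i)] If (V$^*$) holds, then $\rho^n(t)\leq R_{\max}$ for all $t\geq0$.
\item[(ii)] If $\phi$ is Lipschitz and $L':=v_{\max}\Lip(\phi)$, then particles never collide and, for all $k>0$,
\[
\int_\R\bigl(\rho^n(x,t)-ke^{L't}\bigr)^+dx\leq\int_\R\bigl(\rho^n(x,0)-k\bigr)^+dx.
\]
\end{itemize}
\end{prop}

\begin{proof}
If $g_i<\ell/R_{\max}$, then $v(R_i)=0$ and \eqref{eq:incl} gives $\dot x_i\leq0\leq\dot x_{i+1}$. This proves (i).

In case (ii) we have $\phi_i=\phi(x_i)$. Given a positive function $k=k(t)$, set
\[
m_i:=\ell-kg_i,\qquad w_i:=k\bigl(v(k)-v(R_i)\bigr),\qquad s_i:=\one_{\{R_i>k\}}.
\]
Then $k\dot x_i=f(k)\phi_i-\phi_i^+w_i+\phi_i^-w_{i-1}$. Hence, for a.e.\ $t$,
\begin{equation}\label{eq:kato}
\frac{d}{dt}m_i^+=s_i\Bigl[-\dot kg_i-f(k)(\phi_{i+1}-\phi_i)+\bigl(\phi_{i+1}^+w_{i+1}-\phi_i^+w_i\bigr)+\bigl(\phi_i^-w_{i-1}-\phi_{i+1}^-w_i\bigr)\Bigr].
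\end{equation}
Since $v$ is non-increasing,
\begin{equation}\label{eq:signs}
s_iw_i=w_i^+,\qquad s_iw_j\leq w_j^+,\qquad w_{-1}^+=w_n^+=0.
\end{equation}
If $\dot k=L'k$, the first two terms in the bracket have a non-positive sum. By \eqref{eq:signs}, the remaining ones are bounded by a telescoping expression, whose sum over $i$ is $-\phi_0^+w_0^+-\phi_n^-w_{n-1}^+\leq0$. Thus $\sum_im_i^+$ is non-increasing. The choice $k(0)=\max_iR_i(0)$ excludes collisions, and a general $k(0)$ gives the estimate.
\end{proof}

\section{Time continuity, compactness and consistency}\label{sec:compact}

Given a curve of probability measures $\rho(t)$, we write
\[
F(x,t):=\rho(t)\bigl((-\infty,x]\bigr),\qquad F^-(x,t):=\rho(t)\bigl((-\infty,x)\bigr).
\]
Formally, \eqref{eq:main} is the derivative of the Hamilton--Jacobi equation $F_t+\phi f(F_x)=0$.

\begin{definition}\label{def:visc}
A curve of probability measures $\rho(t)$, $t\geq0$, with $\rho(0)=\orho$ is a \emph{viscosity solution} of \eqref{eq:main} if:
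\begin{itemize}
\item[(a)] $F(x-L|t-s|,s)\leq F(x,t)$ for all $x,t,s$;
\item[(b)] $F(x,\cdot)$ is non-increasing for $x\in\Omega_+$ and non-decreasing for $x\in\Omega_-$, while $F^-(x,t)\leq\oF(x)\leq F(x,t)$ for $x\in Z$;
\item[(c)] for every $\psi\in C^1$, at points of $\R\times(0,+\infty)$ one has
\begin{align*}
\psi_t+\phi_*f(\psi_x)&\leq0\quad\text{at each local maximum of }F-\psi,\\
\psi_t+\phi^*f(\psi_x)&\geq0\quad\text{at each local minimum of }F^--\psi.
\end{align*}
\end{itemize}
\end{definition}

Condition (a) says that mass moves with speed at most $L$. It makes $F$ upper and $F^-$ lower semicontinuous. Condition (b) says that mass follows the direction of $\phi$ and does not cross $Z$. Condition (c) is Ishii's definition \cite{Ishii}. Note that $\psi_x\geq0$ at the points in (c), since $F$ and $F^-$ are non-decreasing in $x$. The definition is invariant under reflection, which replaces $F(x,t)$ by $1-F^-(-x,t)$.

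Let $F^n$ be the distribution function of $\rho^n$, and let $S^n(x,t):=\ell\,\#\{i:x_i(t)\leq x\}$. Then $S^n$ is upper semicontinuous and $F^n\leq S^n\leq F^n+\ell$.

\begin{prop}[Compactness]\label{prop:comp}
Every subsequence of $\rho^n$ has a further subsequence converging narrowly, locally uniformly in time, to a curve $\rho$ that satisfies (a) and (b).
\end{prop}

\begin{proof}
The quantile function of $\rho^n(t)$ is the piecewise affine interpolation of $i\ell\mapsto x_i(t)$, so it is $L$-Lipschitz in $t$. Hence $F^n$ satisfies (a), the measures $\rho^n(t)$ are tight for bounded $t$, and Ascoli's theorem applies in the L\'evy metric.

The function $S^n(x,\cdot)$ has the monotonicity required in (b). This and (a) pass to the limit at continuity points, and then everywhere by right continuity. If $x\in Z$, a particle starting in $(-\infty,x]$ stays there, and the same holds for $[x,+\infty)$. The portmanteau theorem then gives the rest of (b).
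\end{proof}

\begin{prop}[Consistency]\label{prop:cons}
Every limit curve in Proposition \ref{prop:comp} is a viscosity solution.
\end{prop}

\begin{proof}
By reflection it suffices to prove the first inequality in (c). Let $F-\psi$ have a local maximum at $(\xi,\tau)$, which we may assume strict, and let $p:=\psi_x(\xi,\tau)$. If $p=0$, then (a) gives $\psi(\xi+Ls,\tau-s)\geq\psi(\xi,\tau)$ for small $s>0$, so $\psi_t(\xi,\tau)\leq0$ as required.

Let $p>0$ and $\eps\in(0,p)$. Take a small closed box $Q$ around $(\xi,\tau)$ on which $|\psi_x-p|\leq\eps$. Convergence in the L\'evy metric gives $\limsup S^n\leq F$ along convergent sequences of points, with equality along a suitable sequence tending to $(\xi,\tau)$. Therefore the maximum of $S^n-\psi$ on $Q$ is attained at points $(\xi_n,\tau_n)\to(\xi,\tau)$. Since $\psi$ is strictly increasing in $x$, there is a particle at $\xi_n$ at time $\tau_n$. Let $i$ be the largest index of such a particle, so that $S^n(\xi_n,\tau_n)=(i+1)\ell$.

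We use maximality in three ways, for $n$ large.
\begin{itemize}
\item At time $\tau_n$, either $i=n$, or $x_{i+1}$ lies outside the box, or $\psi(x_{i+1},\tau_n)-\psi(x_i,\tau_n)\geq\ell$. In all cases $R_i(\tau_n)\leq p+\eps$.
\item At time $\tau_n$ we have $S^n\geq i\ell$ on $[x_{i-1},x_i]$, where $x_{-1}:=-\infty$. So $\psi(x_i,\tau_n)-\psi(x,\tau_n)\leq\ell$ for all $x$ in this interval and in the box. This forces $i\geq1$ and $R_{i-1}(\tau_n)\geq p-\eps$.
\item Since $S^n(x_i(t),t)\geq(i+1)\ell$ for all $t$, the function $t\mapsto\psi(x_i(t),t)$ has a local minimum at $\tau_n$.
\end{itemize}
By the first two facts, \eqref{eq:incl} and the lower semicontinuity of $\phi_*$, we have $\dot x_i\geq\phi_*(\xi)v(p)-o(1)$ for a.e.\ $t$ near $\tau_n$. Here $o(1)\to0$ as $n\to+\infty$ and then $\eps\to0$. By the third fact, $\psi_t+\psi_x\dot x_i\leq0$ on a set of times of positive measure in every left neighbourhood of $\tau_n$. Hence $\psi_t(\xi,\tau)+\phi_*(\xi)f(p)\leq0$.
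\end{proof}

\section{Uniqueness and proof of the main result}\label{sec:main}

In this section $\phi$ is regulated. The following deformation of the line moves the points near each large jump towards the side where $\phi$ is smaller.

\begin{lem}\label{lem:h}
Let $J\subset\Omega_+$ be a compact interval and let $\lambda>1$. For every small $\delta>0$ there is $h\in C^1(\R)$ with $|h(y)-y|\leq2\delta$ and $\lambda^{-1}\leq h'\leq\lambda$, such that
\[
\phi^*(x)\leq\lambda\phi_*(y)\qquad\text{whenever }y\in J\text{ and }|x-h(y)|\leq\delta.
\]
\end{lem}

\begin{proof}
On a compact neighbourhood of $J$, the function $\phi$ is a uniform limit of step functions and is essentially bounded below by a positive constant. So there is a step function $\sigma$ with $\sigma\leq\phi\leq\lambda\sigma$ a.e.\ on that neighbourhood. Take $\chi\in C^1_c(\R)$ with $|\chi|\leq1$, equal to $1$ near the downward jumps of $\sigma$ and to $-1$ near the upward ones. Set $h(y):=y+2\delta\chi(y)$.

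Let $\delta$ be small and $|x-h(y)|\leq\delta$. If $\sigma$ has no jump within distance $3\delta$ of $y$, then $\sigma^*(x)=\sigma_*(y)$. Otherwise there is exactly one such jump, and $x>y$ if it is downward, while $x<y$ if it is upward. In all cases $\sigma^*(x)\leq\sigma_*(y)$, and the claim follows.
\end{proof}

\begin{prop}[Uniqueness]\label{prop:uniq}
If $\phi$ is regulated, there is at most one viscosity solution with datum $\orho$.
\end{prop}

\begin{proof}
Let $F_1,F_2$ be the distribution functions of two solutions, and let $I=(a,b)$ be a component of $\Omega_+$. It suffices to prove $F_1\leq F_2$ on $I$. Indeed, exchanging the solutions and reflecting then gives $F_1=F_2$ on $\Omega_+\cup\Omega_-$. On $Z$, by (b), both functions equal $\oF$ at their points of continuity in $x$.

Set $U:=F_1$ and $W:=F_2^-$. By (a) and (b),
\begin{equation}\label{eq:basic}
U\leq\oF\ \text{ on }I,\qquad W(x,s)\geq\oF(x-Ls),\qquad W\geq\oF(a)\ \text{ for }x>a,\qquad W\geq\oF(b)\ \text{ for }x>b.
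\end{equation}
Suppose that $U(y_0,t_0)=F_2(y_0,t_0)+5\gamma$ for some $y_0\in I$, $t_0>0$ and $\gamma>0$.

\emph{Step 1: choice of the parameters.} Let $\eta:=\gamma/t_0$. Since $F_2$ is upper semicontinuous and $\oF$ is uniformly continuous, there are $\lambda\in(1,1+\gamma)$ and $d>0$ such that
\[
F_2(x,t_0/\lambda^2)\leq F_2(y_0,t_0)+\gamma\quad\text{for }|x-y_0|\leq d,\qquad \oF(x+2d)-\oF(x)<\gamma\quad\text{for all }x.
\]
Set $s_0:=d/L$ and $S:=s_0+2/\eta$, and fix $\alpha>0$ with $2\sqrt\alpha<s_0$. Take $a'\in(a,y_0)$ with $\oF(a')<\oF(a)+\gamma$. We next choose $y_2>y_1>y_0$ in $I$.

If $b=+\infty$, we only require $\oF(y_1-d-LS)>1-\gamma$.

If $b<+\infty$, let $\eps\in(0,1)$ be a small number, depending only on $\gamma,\eta,s_0,\alpha$, to be fixed in Step 3. There is $b'\in(y_0,b)$ such that
\begin{equation}\label{eq:osc}
W(b,s+\eps)\leq W(x,s)+\eps\qquad\text{for }x\in[b',b],\ s\in[0,S].
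\end{equation}
To see this, use the left continuity of $W$ in $x$ to get $W(b,j\eps)\leq W(b',j\eps)+\eps$ for the finitely many integers $j\geq0$ with $j\eps\leq S+\eps$. Then use that $W$ is non-decreasing in $x$ and, on $(a,b]$, non-increasing in time. Let $M$ be the essential supremum of $\phi$ on $(b',b)$. Since $\phi$ is continuous outside a countable set, we can choose $[y_1,y_2]\subset(b',b)$ such that
\begin{equation}\label{eq:record}
\lambda\phi_*\geq M\qquad\text{on }[y_1,y_2].
\end{equation}

In both cases, let $B\in C^1(\R)$ be non-decreasing, with $B=0$ on $(-\infty,y_1]$ and $B(y_2)>2$. Apply Lemma \ref{lem:h} to $J=[a',y_2]$ with $3\delta<\min\{d,a'-a\}$, and also $3\delta<\min\{y_1-b',b-y_2\}$ if $b<+\infty$. Set $\beta:=\delta^2/4$.

\emph{Step 2: doubling of variables.} For $y\in J$, $x\in\R$ and $t,s\geq0$, consider
\[
\Theta:=\lambda U(y,t)-W(x,s)-\frac{(h(y)-x)^2}{2\beta}-\frac{(t-\lambda^2s)^2}{2\alpha}-\eta t-B(y).
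\]
This function is upper semicontinuous, and $\Theta\geq3\gamma$ at $(y,t,x,s)=(y_0,t_0,h(y_0),t_0/\lambda^2)$. So it attains its maximum at some $(\hat y,\hat t,\hat x,\hat s)$, where each penalty term is at most $2$. Consequently
\[
|h(\hat y)-\hat x|\leq\delta,\qquad|\hat t-\lambda^2\hat s|\leq2\sqrt\alpha,\qquad\hat s\leq S,\qquad\hat y<y_2,\qquad U(\hat y,\hat t)-W(\hat x,\hat s)\geq2\gamma.
\]
The last inequality, together with \eqref{eq:basic} and $|\hat x-\hat y|\leq3\delta$, gives $\hat s>s_0$ and hence $\hat t>0$. It also gives $\hat y>a'$, and $\hat y<y_1$ if $b=+\infty$. Put
\[
A:=\frac{\hat t-\lambda^2\hat s}{\alpha},\qquad P:=\frac{h(\hat y)-\hat x}{\beta},\qquad p:=\frac{h'(\hat y)P+B'(\hat y)}{\lambda}.
\]
Condition (c) yields $P\geq0$ and
\begin{equation}\label{eq:two}
A+\eta+\lambda\phi_*(\hat y)f(p)\leq0,\qquad\lambda^2A+\phi^*(\hat x)f(P)\geq0.
\end{equation}
Note that $p\geq P/\lambda^2$. If $p\leq P$, then $f(p)\geq\lambda^{-2}f(P)$ because $v$ is non-increasing. By Lemma \ref{lem:h},
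\[
-\lambda^2A\geq\lambda^2\eta+\lambda\phi_*(\hat y)f(P)\geq\lambda^2\eta+\phi^*(\hat x)f(P)\geq\lambda^2\eta-\lambda^2A,
\]
which is absurd. Hence $p>P$, and this forces $B'(\hat y)>0$. Therefore $b<+\infty$, $\hat y\in(y_1,y_2)$ and $\hat x\in(b',b)$.

\emph{Step 3: the end of the component.} We now touch $W$ from below a second time, with the slope $p$. Let
\[
D(x,s):=W(x,s)+\frac{(\hat t-\lambda^2s)^2}{2\alpha}+(s-\hat s)^2.
\]
By the maximality of $\Theta$,
\begin{equation}\label{eq:D}
D(x,s)\geq D(\hat x,\hat s)+P(x-\hat x)-\frac{(x-\hat x)^2}{2\beta}+(s-\hat s)^2\qquad\text{for all }x\in\R,\ s\geq0.
\end{equation}
If $\phi(b-)>0$, set $K\equiv0$. If $\phi(b-)=0$, choose $b''\in(\hat x,b)$ with $\phi^*v_{\max}\,p\leq\eta/2$ on $(b'',b)$. In that case let $K\in C^1(\R)$ be non-decreasing and zero on $(-\infty,b'']$, with $K(b)>D(\hat x,\hat s)+p(b-\hat x)$.

Let $(x',s')$ minimise $D(x,s)-px+K(x)$ over $[\hat x-\beta(p-P),b]\times[0,+\infty)$. By \eqref{eq:D} we have $x'\geq\hat x$. By the choice of $K$, we have $x'<b$ if $\phi(b-)=0$. Using \eqref{eq:D} at $x=\hat x$, the monotonicity of $W$ in $x$, minimality in $s$, and \eqref{eq:osc}, we get
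\[
D(\hat x,\hat s)+(s'-\hat s)^2\leq D(\hat x,s')\leq D(x',s')\leq D(x',\hat s+\eps)\leq D(\hat x,\hat s)+C\eps.
\]
Here and below $C$ depends only on $\alpha$. It follows that $|s'-\hat s|\leq C\sqrt\eps$ and $W(x',s')\leq W(\hat x,\hat s)+C\sqrt\eps$. Since $W(\hat x,\hat s)\leq\oF(b)-2\gamma$, a small enough $\eps$ ensures
\[
s'>0,\qquad W(x',s')\leq\oF(b)-\gamma,\qquad\frac{\lambda^2(\hat t-\lambda^2s')}{\alpha}-2(s'-\hat s)\leq\lambda^2A+\frac\eta4.
\]
The point $(x',s')$ is a local minimum with respect to a full neighbourhood. This is true even if $x'=b$, because $W\geq\oF(b)$ for $x>b$. Moreover $\phi^*(x')\leq M$: if $x'=b$, then $\phi(b-)>0$, and $b\in Z$ forces $\phi(b+)\leq0$. Condition (c) now gives
\[
\lambda^2A+\frac\eta4+\phi^*(x')f(p')\geq0,\qquad p':=p-K'(x')\in[0,p].
\]
Either $p'=p$, or $x'\in(b'',b)$. In both cases, by \eqref{eq:record} and \eqref{eq:two},
\[
\phi^*(x')f(p')\leq Mf(p)+\frac\eta2\leq\lambda\phi_*(\hat y)f(p)+\frac\eta2\leq-A-\frac\eta2.
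\]
Thus $(\lambda^2-1)A\geq\eta/4$, whereas $A<0$ by \eqref{eq:two}. This contradiction ends the proof.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Assume (V), (I) and (P), and let $\phi$ have one-sided limits at every point. Then \eqref{eq:main} has a unique viscosity solution $\rho$ with datum $\orho$. The whole sequence $\rho^n(t)$ converges narrowly to $\rho(t)$, locally uniformly in $t\geq0$.
\end{thm}

\begin{proof}
By Propositions \ref{prop:comp} and \ref{prop:cons}, every subsequence has a further subsequence converging to a viscosity solution. That solution is unique by Proposition \ref{prop:uniq}.
\end{proof}

\begin{rem}
Under (V$^*$), the function $F$ is Lipschitz by Proposition \ref{prop:max} and (a). Then (c) gives $F_t+\phi f(F_x)=0$ a.e., so $\rho$ is a bounded distributional solution of \eqref{eq:main}. Without (V$^*$), mass may concentrate. For $v(\rho)=(1+\rho)^{-1}$, $\phi(x)=-\sign x$ and $\orho=\frac12\one_{[-1,1]}$, a direct check of Definition \ref{def:visc} shows that the limit is
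\[
\rho(t)=\tfrac12\one_{\{|x|<1-2t/3\}}+\min\{\tfrac{2t}3,1\}\,\delta_0.
\]
The theorem also covers $\phi(x)=-\sign(x)\min\{|x|^\alpha,1\}$ with $\alpha\in(0,1)$. For such potentials particles collide in finite time, as observed in \cite{DS}.
\end{rem}

\section{Strong convergence for Lipschitz potentials}\label{sec:lip}

Let $Q(r,k):=\sign(r-k)(f(r)-f(k))$, with $\sign0=0$. This function is continuous, and $|Q(r,k)|\leq v_{\max}(r+k)$.

\begin{definition}
Let $\phi$ be Lipschitz. A non-negative $\rho\in L^\infty((0,T);L^1(\R))$ is an \emph{entropy solution} with datum $\orho$ if
\begin{equation}\label{eq:entropy}
\int_0^T\!\!\int_\R\Bigl[|\rho-k|\psi_t+Q(\rho,k)\phi\psi_x-\sign(\rho-k)f(k)\phi'\psi\Bigr]dx\,dt+\int_\R|\orho-k|\psi(x,0)\,dx\geq0
\end{equation}
for all $k\geq0$ and all non-negative $\psi\in C_c^2(\R\times[0,T))$.
\end{definition}

The proof below uses measure-valued solutions \cite{DiPerna}, written as processes as in \cite{EGH}, and the doubling of variables of \cite{Kruzkov,KR}.

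\begin{thm}\label{thm:lip}
Assume (V), (I) and (P). Let $\phi$ be Lipschitz and let $\rho^n(0)\to\orho$ in $L^1(\R)$. Then, for every $T>0$, the limit $\rho$ of Theorem \ref{thm:main} is the unique entropy solution, and $\rho^n\to\rho$ in $L^1(\R\times(0,T))$.
\end{thm}

\begin{proof}
\emph{Step 1: discrete entropy inequalities.} Fix $k>0$ and a test function $\psi\geq0$, and use the notation of \eqref{eq:kato}. Constants may depend on $k$, $\psi$ and $T$. If $s_i=1$, then $g_i<\ell/k$. So errors of size $s_ig_i^2$ or $\ell s_ig_i$ add up to $O(\ell)$.

The sign of each $\phi_i$ is constant in time. Let $\xi_i:=x_{i+1}$ if $\phi_{i+1}>0$, and $\xi_i:=x_i$ otherwise. On the $i$-th cell we have $\phi^-=O(g_i)$ in the first case and $\phi^+=O(g_i)$ in the second. Multiply \eqref{eq:kato} by $\psi(\xi_i)$. Up to an error $O(s_ig_i^2)$, we may replace $\psi(\xi_i)$ by $\psi(x_{i+1})$ in the terms containing $\phi^+$, and by $\psi(x_i)$ in those containing $\phi^-$. Using \eqref{eq:signs} and summing by parts, we find
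\begin{align*}
\sum_i\psi(\xi_i)\frac{d}{dt}m_i^+&\leq-\sum_iw_i^+(\phi_i^+-\phi_{i+1}^-)\bigl(\psi(x_{i+1})-\psi(x_i)\bigr)-f(k)\sum_is_i\int_{x_i}^{x_{i+1}}\phi'\psi\,dx+O(\ell)\\
&=-\int_{\{\rho^n>k\}}\Bigl[k\bigl(v(k)-v(\rho^n)\bigr)\phi\psi_x+f(k)\phi'\psi\Bigr]dx+O(\ell).
\end{align*}
Next, $\dot\xi_i=\phi(\xi_i)v(R_i)\pm\dot g_i+O(g_i)$, with the sign $+$ in the first case and $-$ in the second. Since $m_i^+\dot g_i=-\frac1{2k}\frac{d}{dt}(m_i^+)^2$ and $m_i^+\leq\ell$, an integration by parts in time shows that the terms with $\dot g_i$ contribute $O(\ell)$ below:
\[
\int_0^T\sum_im_i^+\frac{d}{dt}\psi(\xi_i,t)\,dt=\int_0^T\!\!\int_\R(\rho^n-k)^+\bigl(\psi_t+v(\rho^n)\phi\psi_x\bigr)dx\,dt+O(\ell).
\]
We add the two relations and use $(r-k)v(r)-k(v(k)-v(r))=f(r)-f(k)$. This gives
\begin{equation}\label{eq:disc}
\iint_{\{\rho^n>k\}}\Bigl[(\rho^n-k)\psi_t+\bigl(f(\rho^n)-f(k)\bigr)\phi\psi_x-f(k)\phi'\psi\Bigr]dx\,dt+\int_\R(\rho^n(x,0)-k)^+\psi(x,0)\,dx\geq-C\ell.
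\end{equation}
Similarly, we differentiate $\ell\sum_i\psi(x_i,t)$ and use \eqref{eq:incl}. As $\psi$, $\psi_t$ and $\phi^\pm\psi_x$ have bounded variation in $x$, we obtain
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_\R\bigl[\rho^n\psi_t+f(\rho^n)\phi\psi_x\bigr]dx\,dt+\int_\R\rho^n(x,0)\psi(x,0)\,dx=O(\ell).
\end{equation}

\emph{Step 2: passage to the limit.} The sequence $\rho^n$ is tight, and it is equi-integrable by Proposition \ref{prop:max}(ii). We apply the fundamental theorem on Young measures \cite{Ball}. Along a subsequence there is a non-negative $r(x,t,z)$, $z\in(0,1)$, such that $G(\rho^n)\rightharpoonup\int_0^1G(r)\,dz$ weakly in $L^1(\R\times(0,T))$ for every continuous $G$ with $|G(s)|\leq Cs$. If $r$ does not depend on $z$, the convergence of $\rho^n$ is strong.

For all but countably many $k>0$ the set $\{r=k\}$ is null, and we may pass to the limit in \eqref{eq:disc}. Twice this limit, minus the limit of \eqref{eq:weak}, is \eqref{eq:entropy} for $r$, with an additional integration in $z$. The other values $k>0$ follow by averaging the limits from the left and from the right. The case $k=0$ is the limit of \eqref{eq:weak}. We call $r$ a \emph{process solution}.

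\emph{Step 3: uniqueness of process solutions.} Let $r=r(x,t,z)$ and $\tilde r=\tilde r(y,s,z')$ be two process solutions. Let $\omega_\delta$ be a standard mollifier and let $\chi\in C_c^\infty(0,T)$ be non-negative. We add the two entropy inequalities, with $k=\tilde r$ and $k=r$, tested against $\chi(t)\omega_\delta(t-s)\omega_\delta(x-y)$. No cut-off in space is needed, as all terms are integrable. Integrating in all variables, we get
\[
-\int\chi'\,|r-\tilde r|\,\omega_\delta(t-s)\omega_\delta(x-y)\leq\int\chi\,\omega_\delta(t-s)\Bigl[K_\delta(x,y)Q(r,\tilde r)+f(r)|\phi'(x)-\phi'(y)|\omega_\delta(x-y)\Bigr],
\]
where $K_\delta:=\partial_x[(\phi(x)-\phi(y))\omega_\delta(x-y)]$. The last term tends to zero by dominated convergence.

We have $|K_\delta|\leq C\delta^{-1}\one_{\{|x-y|\leq\delta\}}$, and $Q$ acts continuously on $L^1\times L^1$. So, up to a vanishing error, we may replace $\tilde r(y,s,z')$ by $\tilde r(x,t,z')$ in $Q$. Since $\int K_\delta\,dy=\phi'-\phi'*\omega_\delta\to0$ boundedly and a.e., the right-hand side tends to zero. Hence
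\[
t\mapsto\iiint|r(x,t,z)-\tilde r(x,t,z')|\,dx\,dz\,dz'
\]
is essentially non-increasing.

Now test \eqref{eq:entropy} with $\zeta(x)(1-t/\tau)^+$, where $\zeta\geq0$, and approximate $\orho$ by step functions. This shows that $\tau^{-1}\int_0^\tau\iint|r-\orho|\,dx\,dz\,dt\to0$ as $\tau\to0$, first locally in $x$, and then globally because the case $k=0$ bounds the mass of $r$ by $1$. The same holds for $\tilde r$. Therefore $r(x,t,z)=\tilde r(x,t,z')$ a.e.

Taking $\tilde r=r$, we see that $r$ does not depend on $z$. So $r$ is an entropy solution, it is the only one, and the whole sequence converges to it strongly.
\end{proof}

\section{Measurable potentials and concave fluxes}\label{sec:meas}

In this section $\phi$ is an arbitrary element of $L^\infty(\R)$. We assume (V$^*$) and that $f$ is concave on $[0,R_{\max}]$, and we write $f_{\max}:=\max f=f(\rho_c)$. The \emph{relaxed flux} is
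\[
\mathcal F(x,r):=\begin{cases}\min\{\phi(x)f(r),\ \phi_*(x)f_{\max}\}&\text{if }x\in\Omega_+,\\ \max\{\phi(x)f(r),\ \phi^*(x)f_{\max}\}&\text{if }x\in\Omega_-,\\ 0&\text{if }x\in Z.\end{cases}
\]
It equals $\phi(x)f(r)$ at every continuity point of $\phi$.

As usual for convex Hamilton--Jacobi equations (compare \cite{CS}), the limit is selected by an extremal property. Given a component $I=(a,b)$ of $\Omega_+$ and $T>0$, let $\mathcal S(I,T)$ be the set of Lipschitz functions $G$ on $I\times[0,T]$ such that
\begin{gather*}
G_t\leq0,\qquad0\leq G_x\leq R_{\max},\qquad G_t+\phi f(G_x)\geq0\qquad\text{a.e.},\\
G(\cdot,0)\geq\oF,\qquad G(a+,\cdot)\geq\oF(a),\qquad G(b-,\cdot)\geq\oF(b).
\end{gather*}

\begin{thm}\label{thm:meas}
Assume (V), (I), (P) and (V$^*$), and let $f$ be concave on $[0,R_{\max}]$. Then the whole sequence $F^n$ converges uniformly on $\R\times[0,T]$, for every $T$, to a Lipschitz function $F$. Moreover:
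\begin{itemize}
\item[(i)] on each component $I$ of $\Omega_+$, $F$ is the smallest element of $\mathcal S(I,T)$; the reflected statement holds on $\Omega_-$, and $F=\oF$ on $Z$;
\item[(ii)] $\rho=F_x$ is a distributional solution of $\rho_t+\mathcal F(x,\rho)_x=0$;
\item[(iii)] if $f$ is strictly concave on $[0,R_{\max}]$, $\phi=\phi_*$ a.e.\ in $\Omega_+$ and $\phi=\phi^*$ a.e.\ in $\Omega_-$, then $\rho^n\to\rho$ in $L^1((\R\setminus Z)\times(0,T))$.
\end{itemize}
\end{thm}

\begin{proof}
By Propositions \ref{prop:max} and \ref{prop:comp}, a subsequence of $F^n$ converges uniformly on $\R\times[0,T]$ to a Lipschitz function $F$, which equals $\oF$ on $Z$. Property (i) determines $F$, so it implies convergence of the whole sequence. By reflection we need only consider a component $I=(a,b)$ of $\Omega_+$.

\emph{Step 1: $F\in\mathcal S(I,T)$.} Let $\psi\in C^1_c(I\times(0,T))$. Differentiating $\ell\sum_i\int_{x_i(t)}^{+\infty}\psi/\phi\,dx$ in time and integrating over $(0,T)$, we get
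\[
\iint S^n\frac{\psi_t}{\phi}\,dx\,dt=\int_0^T\ell\sum_iv(R_i)\psi(x_i,t)\,dt=\iint f(\rho^n)\psi\,dx\,dt+O(\ell).
\]
Therefore
\begin{equation}\label{eq:fluxlimit}
f(\rho^n)\overset{*}{\rightharpoonup}-F_t/\phi\qquad\text{in }L^\infty(I\times(0,T)).
\end{equation}
By concavity, $F_t+\phi f(F_x)\geq0$. The other conditions follow from Proposition \ref{prop:max} and (b).

\emph{Step 2: $F\leq G$ for $G\in\mathcal S(I,T)$, given a barrier.} Fix $\eps>0$. Choose $a'<b'$ in $I$ with $\oF(a')\leq\oF(a)+\eps$ and $G(b',T)\geq\oF(b)-\eps$. Then $F\leq G+\eps$ for $x\in I\setminus(a',b')$ and for $t=0$. Let $J\subset I$ be a compact interval containing $[a',b']$ in its interior.

In Step 3 we construct, for large $n$, continuous functions $W^n$ that are increasing in $x$, satisfy $|W^n-G|\leq2\eps$ on $J\times[0,T]$, and have the following property.
\begin{itemize}
\item[($*$)] Let $x_i(t)\in[a',b']$. If $i=n$, or $x_{i+1}(t)\notin J$, or $W^n(x_{i+1}(t),t)\geq W^n(x_i(t),t)+\ell$, then $\frac{d}{dt}W^n(x_i(t),t)>0$.
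\end{itemize}
Maximise $i\ell-W^n(x_i(t),t)$ over the pairs $(i,t)$ with $t\leq T$ and $x_i(t)\in J$. By ($*$), the maximum can only be attained with $t=0$ or with $x_i(t)\notin[a',b']$. Since $i\ell=F^n(x_i(t),t)$, it is at most $3\eps+o(1)$.

Given $x\in J$, compare $F^n(x,t)$ with its value at the last particle in $J\cap(-\infty,x]$, or at $\min J$ if there is none. The difference is at most $\ell$, so we obtain $F\leq G+5\eps$ on $J\times[0,T]$. As $\eps$ is arbitrary, (i) follows.

\emph{Step 3: construction of the barrier.} We work on a compact neighbourhood of $J$ in $I$, on which $\phi\geq m>0$ a.e. Extend $G$ by $G(x,0)$ for $t<0$. Let $G^\kappa$ be its convolution in time with a smooth probability kernel supported in $(0,\kappa)$, and set
\[
\widetilde G:=(1-\kappa)G^\kappa+\kappa\rho_cx.
\]
Fix $\kappa$ so small that $|\widetilde G-G|\leq\eps$. By concavity, $\widetilde G_t+\phi f(\widetilde G_x)\geq\kappa mf_{\max}=:3\sigma$.

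We pass to the variable $y=\int dx/\phi$, in which the particles obey $\dot y_i=v(R_i)$. Set
\[
c(y):=\phi(x(y)),\qquad u:=\widetilde G_y,\qquad q:=-\widetilde G_t\geq0,\qquad H(c,u):=u\,v(u/c)=c\,f(u/c).
\]
The function $q$ is Lipschitz, $u$ and $q$ are smooth in $t$ with bounded time derivatives, and $\kappa\rho_cm\leq u\leq R_{\max}c$. The function $H$ is concave on the cone $\{0\leq u\leq R_{\max}c\}$, and
\begin{equation}\label{eq:H}
H(c,u)\geq q+3\sigma\qquad\text{for a.e.\ }y\text{ and all }t.
\end{equation}

We interpolate between two densities. The first is $u^\circ:=(q+2\sigma)/v(\rho_c)$. By \eqref{eq:H}, $q+3\sigma\leq cf_{\max}$ a.e. Since $q$ is uniformly continuous, $u^\circ(y,t)\leq\rho_c\bar c$ whenever $\bar c$ is the average of $c$ over a short enough interval starting at $y$. For all such averages,
\begin{equation}\label{eq:safe}
H(\bar c,u^\circ)\geq u^\circ v(\rho_c)=q+2\sigma.
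\end{equation}
The second density is the average $u^n$ of $u$ over $[y,y+\Lambda\ell]$, where $\Lambda$ is a large constant. Let $c^n$ be the corresponding average of $c$. Jensen's inequality and \eqref{eq:H} give
\begin{equation}\label{eq:jensen}
H(c^n,u^n)\geq q+2\sigma\qquad\text{for large }n.
\end{equation}
Both $u^\circ$ and $u^n$ take values in an interval $[w_0,w_1]\subset(0,+\infty)$ independent of $n$ and $\Lambda$. Choose $\delta>0$ such that $|H(c_1,w)-H(c_2,w)|\leq\sigma$ whenever $w\in[w_0,w_1]$, $c_1,c_2\in[m,\|\phi\|_{L^\infty}]$ and $|c_1-c_2|\leq\delta$.

Let $B_n$ be the set of those $y$ for which the average of $c$ over $[y,y+r]$ differs from $c^n(y)$ by more than $\delta$ for some $r\in[\ell/w_1,\ell/w_0]$. Let $y_*$ correspond to $\min J$, and define
\[
\theta_n(y):=\min\Bigl\{1,\frac{\dist(y,B_n)}{\Lambda\ell}\Bigr\},\qquad w:=\theta_nu^n+(1-\theta_n)u^\circ,\qquad W^n(y,t):=\widetilde G(y_*,t)+\int_{y_*}^yw(y',t)\,dy'.
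\]
At every Lebesgue point of $c$ we have $\theta_n=1$ for large $n$. Also, $\int_{y_*}^y(u^n-u)\,dy'$ and its time derivative are $O(\Lambda\ell)$, since $\widetilde G$ and $q$ are Lipschitz. Hence, for fixed $\Lambda$, we have $W^n\to\widetilde G$ and $W^n_t\to-q$ uniformly. Furthermore $W^n$ is $C^1$ in $(y,t)$, and $|w_y|\leq C(1+1/(\Lambda\ell))$ with $C$ independent of $n$ and $\Lambda$.

It remains to check ($*$). Let $y=y_i(t)$, and define $r\in[\ell/w_1,\ell/w_0]$ by $W^n(y+r,t)=W^n(y,t)+\ell$. Let $\bar c$ and $\bar w$ be the averages of $c$ and $w$ over $[y,y+r]$. For large $n$, the hypothesis of ($*$) implies $i=n$ or $x_{i+1}-x_i\geq r\bar c$. Thus $R_i\leq\bar w/\bar c$.

We claim that $H(\bar c,w)\geq q+\sigma$ at $(y,t)$. If $\theta_n(y)=0$, this follows from \eqref{eq:safe}. Otherwise $y\notin B_n$, and \eqref{eq:jensen} gives $H(\bar c,u^n)\geq q+\sigma>0$. In particular $u^n<R_{\max}\bar c$, so the claim follows from \eqref{eq:safe} and the concavity of $H$.

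Finally, $|\bar w-w(y,t)|\leq C(\ell+1/\Lambda)$ and $v$ is uniformly continuous. So we can fix $\Lambda$ so large that, for large $n$,
\[
\frac{d}{dt}W^n(y_i(t),t)=W^n_t+w\,v(R_i)\geq-q-o(1)+w\,v(\bar w/\bar c)\geq\frac\sigma2-o(1)>0.
\]

\emph{Step 4: the relaxed equation.} We show that $-F_t=\mathcal F(x,F_x)$ a.e., which gives (ii). By Step 1, for a.e.\ $x\in I$ and all $s<t$ we have $F(x,s)-F(x,t)\leq(t-s)\phi(x)f_{\max}$. Since $F$ is continuous, this holds for every $x\in I$ with $\phi_*(x)$ in place of $\phi(x)$. Hence $-F_t\leq\mathcal F(x,F_x)$ a.e.

Let $(\xi,\tau)$, with $\tau>0$, be a point of differentiability of $F$ such that $\xi$ is a Lebesgue point of $\phi$. Set $p:=F_x(\xi,\tau)$ and $q_0:=-F_t(\xi,\tau)\geq0$, and suppose that $q_0<\mathcal F(\xi,p)$. Then $0<p<R_{\max}$, and there are $q_1>q_0$ and $\delta>0$ with
\[
0<p\pm\delta<R_{\max},\qquad q_1<\phi(\xi)f(p\pm\delta),\qquad q_1<\phi_*(\xi)f_{\max}.
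\]
Let $g(x):=p+\delta\sign(x-\xi)$ where this choice gives $\phi f(g)\geq q_1$, and $g(x):=\rho_c$ elsewhere. Then $\phi f(g)\geq q_1$ a.e.\ near $\xi$, and the set where the second choice is made has density zero at $\xi$. Put $\mu:=\frac12\min\{\delta,q_1-q_0\}$. On the box $[\xi-r,\xi+r]\times[\tau-r,\tau]$, the function
\[
G(x,t):=F(\xi,\tau)+\int_\xi^xg+q_1(\tau-t)-\mu r
\]
satisfies
\[
G-F=\delta|x-\xi|+(q_1-q_0)(\tau-t)-\mu r+o(r).
\]
For small $r$ this is positive on the bottom and on the sides of the box, and negative at $(\xi,\tau)$. Replacing $F$ by $\min\{F,G\}$ in the box gives an element of $\mathcal S(I,\tau)$ that contradicts (i).

\emph{Step 5: strong convergence.} Under the assumptions of (iii), $\mathcal F(x,r)=\phi(x)f(r)$ for a.e.\ $x\in I$. By Step 4 and \eqref{eq:fluxlimit}, $f(\rho^n)\overset{*}{\rightharpoonup}f(\rho)$. Equality in Jensen's inequality forces the Young measure of $\rho^n$ to be a Dirac mass. Together with tightness, this proves (iii).
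\end{proof}

\section{Two counterexamples}\label{sec:ex}

The first example shows that the relaxation in Theorem \ref{thm:meas} cannot be avoided. Each gap of a Cantor set acts as a bottleneck.

\begin{prop}\label{prop:ex1}
Let $v(\rho)=(1-\rho)^+$, $\orho=\frac12\one_{[-1,1]}$ and $\phi=1+\one_K$, where $K\subset[0,1]$ is compact, nowhere dense and of positive measure. Let $\rho^n(0)\leq1$. Then the limit of $\rho^n$ is not a distributional solution of \eqref{eq:main}, and the convergence is not strong.
\end{prop}

\begin{proof}
Here $\phi_*\equiv1$ and $f_{\max}=\frac14$, so Step 4 above gives $F\geq\oF-t/4$. The function $\max\{0,(x+1)/2-t/4\}$ belongs to $\mathcal S(\R,1)$, so it bounds $F$ from above. Hence $F=(x+1)/2-t/4$ and $\rho=\frac12$ on $(-\frac12,1)\times(0,1)$. There $\rho_t=0$, while $\phi f(\rho)=\phi/4$ is not constant in $x$. Strong convergence would give $-F_t=\phi/4$ by \eqref{eq:fluxlimit}, which is false on $K$.
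\end{proof}

The second example shows that the hypothesis of Theorem \ref{thm:main} cannot be dropped, even at one point. The flux has a valley. A short slow stretch of road then limits the flow, but a much shorter fast stretch placed just before it cancels this effect. We alternate the two at ever finer scales.

\begin{prop}\label{prop:ex2}
Let $v(\rho)=\max\{\frac18,\min\{1,\rho^{-3}\}\}$, $\orho=\one_{[-1,0]}$ and $\ox_i=-1+i/n$. There is $\phi:\R\to\{\frac14,1,4\}$, piecewise constant outside every neighbourhood of $0$, such that $\rho^n(\frac12)$ does not converge narrowly.
\end{prop}

\begin{proof}
The flux is $f(\rho)=\rho$ on $[0,1]$, $f(\rho)=\rho^{-2}$ on $[1,2]$, and $f(\rho)=\rho/8$ on $[2,+\infty)$. Let $c_k:=\frac14$ for odd $k$ and $c_k:=4$ for even $k$. Given $\frac1{16}=d_1>d_2>\dots\to0$, set $\phi:=c_k$ on $(d_{k+1},d_k]$ and $\phi:=1$ outside $(0,d_1]$.

Let $\phi^{(k)}$ equal $c_k$ on $(0,d_k]$ and $\phi$ elsewhere. This step function depends only on $d_1,\dots,d_k$. Let $\rho_k$ be its viscosity solution, with distribution function $F_k$. We compare $F_k$ with two $C^1$ barriers. Each comparison follows from (c) by looking at an extremum of the difference, penalised by $\eps/(\frac34-t)$.

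\emph{Odd $k$.} Let $g\in C^1(\R)$ be concave, with $g'=2$ for $x\leq d_k/3$ and $g=0$ for $x\geq2d_k/3$. Set $G:=1+g(x)-t/4$. Then $G(\cdot,0)\leq\oF$. Also $G_t+(\phi^{(k)})^*f(G_x)\leq0$, because $f(2)=\frac14$, $f\leq1$ on $[0,2]$, and $f(0)=0$. Hence $F_k^-\geq G$ for $t<\frac34$, and in particular $F_k^-(0,\frac12)\geq\frac34$.

\emph{Even $k$.} Let $g\in C^1(\R)$ be convex, with $g(x)=x+1$ for $x\leq d_k/3$ and $g'=32$ for $x\geq2d_k/3$. Let $\Gamma(s):=(s+\frac14)^2$ for $|s|\leq\frac14$, and $\Gamma(s):=s^+$ otherwise. Set $G:=\Gamma(g(x)-t)$, so that $G(\cdot,0)\geq\oF$. We claim that $G_t+(\phi^{(k)})_*f(G_x)\geq0$ for $t<\frac34$. For $x\leq d_k/3$ this holds because $f(\Gamma')=\Gamma'$ and $(\phi^{(k)})_*\geq1$. For $x>d_k/3$ we have $G_t=-1$, and it holds because $4f\geq1$ on $[1,+\infty)$ and $\frac14f(32)=1$. Hence $F_k\leq G$, and in particular $F_k(\frac1{320},\frac12)\leq\frac35$.

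Let $\chi$ be Lipschitz and non-increasing, equal to $1$ for $x\leq0$ and to $0$ for $x\geq\frac1{320}$. We have shown that $\int\chi\,d\rho_k(\frac12)$ is at least $\frac34$ for odd $k$, and at most $\frac35$ for even $k$.

We now choose the $d_k$ recursively. Given $d_1,\dots,d_k$, Theorem \ref{thm:main} provides $n_k\geq k$ for which the scheme with potential $\phi^{(k)}$ and $n=n_k$ reproduces this integral up to $\frac1{100}$. The potentials $\phi$ and $\phi^{(k)}$ differ only on $(0,d_{k+1}]$, so the maps $\Psi$ of Lemma \ref{lem:exist} differ by at most $Cd_{k+1}$. Moreover $v(R_i)$ is a Lipschitz function of $g_i$. By Gronwall's lemma, the two particle systems with $n=n_k$ differ by at most $C(n_k)d_{k+1}$ up to time $\frac12$, whatever the later choices.

Take $d_{k+1}<d_k/2$ so small that this changes the integral by less than $\frac1{100}$. For the resulting $\phi$, the quantity $\int\chi\,d\rho^{n_k}(\frac12)$ is at least $0.73$ for odd $k$ and at most $0.62$ for even $k$.
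\end{proof}

\end{document}
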